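\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Least squares and Pietsch domination]{A least squares technique for the full general Pietsch Domination Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the full general Pietsch Domination Theorem of
Pellegrino, Santos and Seoane-Sep\'ulveda. The measures are found by solving
the desired inequalities in the sense of least squares, and one
differentiation shows that the error is zero. The argument uses no minimax or
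separation theorem, reaches the product of integrals directly, and preserves
the constant. We also show that the homogeneity hypothesis may be dropped in
one variable but not in all of them, and we include a brief proof of the
Inclusion Principle of the same authors.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A domination theorem turns a family of inequalities for finite sums into a
single pointwise estimate. The model is Pietsch's theorem \cite{Pie} (see also
\cite{DJT}): for a linear operator $u:X\rightarrow Y$ between Banach spaces
and $1\leq p<\infty$, the inequality
\[
\sum_{j=1}^{m}\Vert u(x_{j})\Vert^{p}\leq C^{p}\sup_{\varphi\in B_{X^{\ast}}}
\sum_{j=1}^{m}|\varphi(x_{j})|^{p}
\]
holds for all finite families in $X$ exactly when some Borel probability
measure $\mu$ on the weak-star compact ball $B_{X^{\ast}}$ satisfies
\[
\Vert u(x)\Vert^{p}\leq C^{p}\int_{B_{X^{\ast}}}|\varphi(x)|^{p}\,d\mu
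\qquad(x\in X).
\]

Linearity turned out to be irrelevant here. Abstract versions with one measure
were obtained in \cite{BPR, PS1}, and a nonlinear version with several
measures in \cite{PS2}. This line of work led to the ``full general Pietsch
Domination Theorem'' of D. Pellegrino, J. Santos and J. B. Seoane-Sep\'ulveda
\cite[Theorem 4.6]{PSS}, in which the dominating quantity is a product of
integrals.

Their proof has three stages. The product is first replaced by a sum, by means
of Young's inequality. Ky Fan's Lemma, applied to an auxiliary family of
functions which must be checked to be concave, then yields measures satisfying
an additive estimate. Finally the product is recovered by rescaling, with a
separate discussion according to which integrals vanish. The Hahn--Banach
proofs of classical results of this kind (see the appendix of \cite{Pis})
follow the same plan, with a separation theorem in place of Ky Fan's Lemma.

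\begin{problem}
Can one reach the product estimate directly, without a minimax or separation
theorem?
\end{problem}

We show that one can, and that all three stages then disappear. Given finitely
many of the inequalities to be proved, we choose the measures so as to
minimize the sum of the squares of the amounts by which they fail. The
first-order condition at the minimum supplies a set of weights, and the
hypothesis, tested with these weights, says that the minimum is zero. The only
fact borrowed from Functional Analysis is the weak-star compactness of the set
of regular probability measures on a compact space, which \cite{PSS} uses as
well.

The ingredients have precedents. Weighted summing inequalities come from
\cite{PS2}. Sums of squares of positive parts were used for matrix games by
G. W. Brown and J. von Neumann \cite{BvN}. The closest work in method is the
proof by A. Carbery, T. S. H\"anninen and S. I. Valdimarsson \cite{CHV} of
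their disentanglement theorem, which also replaces minimax theory by
perturbation of an extremizer and the finite intersection property. They
maximize an integral of geometric means, with an auxiliary exponent $q<1$ that
is removed afterwards, and our weights (\ref{weights}) have the same shape as
theirs. What appears to be new is the least squares functional, with which the
domination follows in a single step.

The main proof is in Section \ref{sec:pdt} and is independent of the rest of
the paper. Section \ref{sec:inc} treats the other result of \cite{PSS}, the
Inclusion Principle, and Section \ref{sec:w} examines how much homogeneity is
needed.

\section{The Inclusion Principle}\label{sec:inc}

The following result is \cite[Theorem 2.1]{PSS}. Here we only shorten the
original argument, by a different choice of weights. The idea of producing
weights by repeating points is due to M. Mendel and G. Schechtman (see
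\cite{FJ}).

Let $\mathcal{H},Z,V,W$ be non-void sets, and consider maps
$R:Z\times W\rightarrow[0,\infty)$ and
$S:\mathcal{H}\times Z\times V\rightarrow[0,\infty)$ which are bounded in the
last variable when the others are fixed.

\begin{theorem}[Inclusion Principle]
Suppose that $1\leq p_{1}<p_{2}<\infty$, $p_{i}\leq q_{i}<\infty$ for $i=1,2$,
and $\frac{1}{p_{1}}-\frac{1}{q_{1}}\leq\frac{1}{p_{2}}-\frac{1}{q_{2}}$. If
$f\in\mathcal{H}$ and $C>0$ satisfy
\[
\sup_{v\in V}\sum_{j=1}^{m}S(f,z_{j},v)^{q_{1}}\leq
C\sup_{w\in W}\sum_{j=1}^{m}R(z_{j},w)^{p_{1}}
\]
for all finite families in $Z$, then, for all such families,
\[
\Big(\sup_{v\in V}\sum_{j=1}^{m}S(f,z_{j},v)^{q_{2}}\Big)^{\frac{q_{1}p_{2}}{q_{2}p_{1}}}
\leq C^{\frac{p_{2}}{p_{1}}}\sup_{w\in W}\sum_{j=1}^{m}R(z_{j},w)^{p_{2}}.
\]
\end{theorem}

\begin{proof}
Put $\rho=p_{2}/p_{1}$ and $\sigma=q_{2}/q_{1}$. Then $1<\rho\leq\sigma$,
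since
$1-\frac{1}{\rho}=p_{1}(\frac{1}{p_{1}}-\frac{1}{p_{2}})\leq
q_{1}(\frac{1}{q_{1}}-\frac{1}{q_{2}})=1-\frac{1}{\sigma}$.
Fix $v$ and let $s_{j}=S(f,z_{j},v)^{q_{1}}$. Apply the hypothesis with
$z_{j}$ listed $\lfloor Ns_{j}^{\rho-1}\rfloor$ times, divide by $N$ and let
$N\rightarrow\infty$. Together with H\"older's inequality, this gives
\[
\Vert s\Vert_{\rho}^{\rho}\leq C\sup_{w}\sum_{j}s_{j}^{\rho-1}R(z_{j},w)^{p_{1}}
\leq C\Vert s\Vert_{\rho}^{\rho-1}\sup_{w}\Big(\sum_{j}R(z_{j},w)^{p_{2}}\Big)^{1/\rho}.
\]
Hence $\Vert s\Vert_{\sigma}^{\rho}\leq\Vert s\Vert_{\rho}^{\rho}\leq
C^{\rho}\sup_{w}\sum_{j}R(z_{j},w)^{p_{2}}$, and it remains to take the
supremum over $v$.
\end{proof}

\section{The full general Pietsch Domination Theorem}\label{sec:pdt}

\subsection{The abstract setting}

We work under the hypotheses of \cite{PSS}. Thus $\mathcal{H}$ is a family of
maps $X_{1}\times\cdots\times X_{n}\rightarrow Y$ between non-void sets,
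$E=E_{1}\times\cdots\times E_{r}$ is a product of non-void sets,
$K_{1},\ldots,K_{t}$ are non-void compact Hausdorff spaces and
$G_{1},\ldots,G_{t}$ are Banach spaces. Put
$Z=E\times G_{1}\times\cdots\times G_{t}$. We are given maps
\[
R_{k}:K_{k}\times E\times G_{k}\rightarrow[0,\infty)\quad(k=1,\ldots,t),
\qquad S:\mathcal{H}\times Z\rightarrow[0,\infty)
\]
with the following two properties.

\smallskip
\noindent\textbf{(1)} Each $R_{k}$ is continuous in its first variable.

\noindent\textbf{(2)} For all $\eta_{1},\ldots,\eta_{t}\in[0,1]$ and all values
of the other variables,
\begin{align*}
R_{k}(\varphi,x,\eta_{k}b^{(k)})&\leq\eta_{k}R_{k}(\varphi,x,b^{(k)})
\qquad(k=1,\ldots,t),\\
S(f,x,\eta_{1}b^{(1)},\ldots,\eta_{t}b^{(t)})&\geq\eta_{1}\cdots\eta_{t}\,
S(f,x,b^{(1)},\ldots,b^{(t)}).
\end{align*}

Fix $0<p,p_{1},\ldots,p_{t}<\infty$ with
$\frac{1}{p}=\frac{1}{p_{1}}+\cdots+\frac{1}{p_{t}}$.

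\begin{definition}[\cite{PSS}]
A map $f\in\mathcal{H}$ is $R_{1},\ldots,R_{t}$-$S$-abstract
$(p_{1},\ldots,p_{t})$-summing, with constant $C>0$, if every finite family of
points $z_{j}=(x_{j},b_{j}^{(1)},\ldots,b_{j}^{(t)})$ of $Z$ satisfies
\begin{equation}\label{sum}
\Big(\sum_{j=1}^{m}S(f,z_{j})^{p}\Big)^{1/p}\leq C\prod_{k=1}^{t}
\sup_{\varphi\in K_{k}}\Big(\sum_{j=1}^{m}
R_{k}(\varphi,x_{j},b_{j}^{(k)})^{p_{k}}\Big)^{1/p_{k}}.
\end{equation}
\end{definition}

Given $f$ and $C$, we abbreviate, for $z=(x,b^{(1)},\ldots,b^{(t)})\in Z$,
\[
\theta_{k}=p/p_{k},\qquad s(z)=(S(f,z)/C)^{p},\qquad
h_{k}(z)=R_{k}(\,\cdot\,,x,b^{(k)})^{p_{k}}\in C(K_{k}).
\]
Then $\sum_{k}\theta_{k}=1$, and (\ref{sum}) reads
$\sum_{j}s(z_{j})\leq\prod_{k}\Vert\sum_{j}h_{k}(z_{j})\Vert_{\infty}^{\theta_{k}}$.

We write $\mu(g)$ for $\int g\,d\mu$, and $P(K)$ for the set of regular Borel
probability measures on $K$. By the theorems of Riesz and Banach--Alaoglu,
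$P(K)$ is compact in the weak-star topology, for which $\mu\mapsto\mu(g)$ is
continuous whenever $g\in C(K)$.

\subsection{The theorem and its proof}

Condition \textbf{(2)} is used only once, to insert weights.

\begin{lemma}\label{lem}
If $f$ satisfies (\ref{sum}), then for all $z_{1},\ldots,z_{m}\in Z$ and all
numbers $a_{jk}\geq0$,
\begin{equation}\label{W}
\sum_{j=1}^{m}s(z_{j})\prod_{k=1}^{t}a_{jk}^{\theta_{k}}\leq
\prod_{k=1}^{t}\Big\Vert\sum_{j=1}^{m}a_{jk}h_{k}(z_{j})\Big\Vert_{\infty}^{\theta_{k}}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree one in the array $(a_{jk})$, so we may
assume that all $a_{jk}\leq1$. Apply (\ref{sum}) with
$a_{jk}^{1/p_{k}}b_{j}^{(k)}$ in place of $b_{j}^{(k)}$ and use \textbf{(2)}.
\end{proof}

\begin{theorem}\label{main}
A map $f\in\mathcal{H}$ is $R_{1},\ldots,R_{t}$-$S$-abstract
$(p_{1},\ldots,p_{t})$-summing with constant $C$ if and only if there are
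Borel probability measures $\mu_{k}$ on $K_{k}$ such that
\begin{equation}\label{dom}
S(f,x,b^{(1)},\ldots,b^{(t)})\leq C\prod_{k=1}^{t}
\Big(\int_{K_{k}}R_{k}(\varphi,x,b^{(k)})^{p_{k}}\,d\mu_{k}\Big)^{1/p_{k}}
\end{equation}
for all $(x,b^{(1)},\ldots,b^{(t)})\in Z$.
\end{theorem}

\begin{proof}
In our notation (\ref{dom}) reads
$s(z)\leq\prod_{k}\mu_{k}(h_{k}(z))^{\theta_{k}}$. If it holds, H\"older's
inequality gives
$\sum_{j}s(z_{j})\leq\prod_{k}\mu_{k}\big(\sum_{j}h_{k}(z_{j})\big)^{\theta_{k}}$,
and (\ref{sum}) follows.

Conversely, assume (\ref{sum}). We need a point $\mu$ of the compact space
$P=P(K_{1})\times\cdots\times P(K_{t})$ which lies in all the closed sets
\[
\Big\{\mu\in P:\ s(z)\leq\prod_{k}\mu_{k}(h_{k}(z)+\varepsilon)^{\theta_{k}}\Big\},
\qquad z\in Z,\ \varepsilon>0.
\]
These sets shrink as $\varepsilon$ decreases, so by compactness it suffices to
treat finitely many points $z_{1},\ldots,z_{m}$ and one $\varepsilon$. Put
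$g_{jk}=h_{k}(z_{j})+\varepsilon$ and, for $\mu\in P$,
\[
F_{j}=\prod_{k}\mu_{k}(g_{jk})^{\theta_{k}}>0,\qquad
d_{j}=\max\{s(z_{j})-F_{j},0\}.
\]
\emph{Choose $\mu\in P$ minimizing the continuous function
$\sum_{j}d_{j}^{2}$.} We show that every $d_{j}$ vanishes at this $\mu$, by
using the weights
\begin{equation}\label{weights}
a_{jk}=\frac{d_{j}F_{j}}{\mu_{k}(g_{jk})},\qquad\text{which satisfy}\quad
\prod_{k}a_{jk}^{\theta_{k}}=d_{j}.
\end{equation}

Fix $k$ and $\varphi\in K_{k}$, and replace $\mu_{k}$ by
$(1-\lambda)\mu_{k}+\lambda\delta_{\varphi}$, $0\leq\lambda\leq1$. At
$\lambda=0$ the derivative of $F_{j}$ is
$\theta_{k}F_{j}\big(g_{jk}(\varphi)/\mu_{k}(g_{jk})-1\big)$. Since
$\max\{y,0\}^{2}$ has derivative $2\max\{y,0\}$, minimality gives
\[
0\leq\frac{d}{d\lambda}\Big|_{\lambda=0^{+}}\sum_{j}d_{j}^{2}
=2\theta_{k}\Big(\sum_{j}d_{j}F_{j}-\sum_{j}a_{jk}g_{jk}(\varphi)\Big).
\]
As $\varphi$ is arbitrary and $0\leq h_{k}(z_{j})\leq g_{jk}$, we get
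$\Vert\sum_{j}a_{jk}h_{k}(z_{j})\Vert_{\infty}\leq\sum_{j}d_{j}F_{j}$ for every
$k$. So (\ref{W}) yields $\sum_{j}d_{j}s(z_{j})\leq\sum_{j}d_{j}F_{j}$, that is,
\[
\sum_{j}d_{j}^{2}=\sum_{j}d_{j}\big(s(z_{j})-F_{j}\big)\leq0.\qedhere
\]
\end{proof}

\section{Weighted summability}\label{sec:w}

Nothing in this section is needed for Theorem \ref{main}. Its proof derived
(\ref{dom}) from \textbf{(1)} and (\ref{W}) alone, and (\ref{dom}) implies
(\ref{W}) by H\"older's inequality. So, under \textbf{(1)}, domination is
equivalent to the weighted inequality (\ref{W}). This is the characterization
found in \cite{PS2} and \cite[Section 5]{PSS}. We now ask when the weights can
be inserted with less than \textbf{(2)}.

\subsection{Application: the Unified Pietsch Domination Theorem}

The repetition device of Mendel and Schechtman can take the place of
homogeneity in one variable.

\begin{proposition}\label{prop}
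Theorem \ref{main} remains true if \textbf{(2)} is assumed only for
$\eta_{t}=1$.
\end{proposition}

\begin{proof}
It is enough to deduce (\ref{W}) from (\ref{sum}). Both sides of (\ref{W}) are
continuous in the weights, and homogeneous of degree $\theta_{k}$ in
$(a_{1k},\ldots,a_{mk})$ for each $k$. We may therefore assume that each
$a_{jt}$ is a positive integer $n_{j}$ and that $a_{jk}\leq1$ for $k<t$. In
$z_{j}$, replace $b_{j}^{(k)}$ by $(a_{jk}/n_{j})^{1/p_{k}}b_{j}^{(k)}$ for
$k<t$, and list the resulting point $n_{j}$ times in (\ref{sum}). Since
$n_{j}\prod_{k<t}(a_{jk}/n_{j})^{\theta_{k}}=\prod_{k\leq t}a_{jk}^{\theta_{k}}$,
we obtain (\ref{W}).
\end{proof}

For $t=1$ no homogeneity is left, and we recover the Unified Pietsch
Domination Theorem of \cite{BPR} in the improved form of \cite{PS1}.

\subsection{The homogeneity cannot be omitted}

The preprint \cite[Theorem 2.3]{PSe} states that \textbf{(2)} can be removed
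altogether. Its argument applies the theorem of \cite{PSS} with $G_{k}=\{0\}$,
but in that case \textbf{(2)}, with $\eta_{k}=0$, forces $R_{k}=0$. The
statement itself fails for $t=2$, as the next example shows.

\begin{example}
Take $t=2$, $p=1$, $p_{1}=p_{2}=2$, $E=\mathbb{N}$ and $G_{1}=G_{2}=\{0\}$. Let
$K_{1}=\mathbb{N}\cup\{\infty\}$ be the one-point compactification and let
$K_{2}$ be a singleton. Omitting the trivial variables, define
\[
R_{1}(\,\cdot\,,i)=\mathbf{1}_{\{i\}},\qquad R_{2}(i)=S(i)=2^{-i}
\qquad(i\in\mathbb{N}).
\]
Then \textbf{(1)} holds. If $i$ occurs $n_{i}$ times in a finite family, then
\[
\Big(\sum_{i}n_{i}2^{-i}\Big)^{2}\leq2\sum_{i}n_{i}2^{-i}\sum_{l\geq i}n_{l}2^{-l}
\leq4\big(\max_{l}n_{l}\big)\sum_{i}n_{i}4^{-i},
\]
which is (\ref{sum}) with $C=2$. However, (\ref{dom}) with any constant $C$
would require $\mu_{1}(\{i\})\geq C^{-2}$ for every $i\in\mathbb{N}$, and no
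probability measure has this property.
\end{example}

\end{document}
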